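\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X_q}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\title[Sign patterns of twisted central $L$-values]{Sign patterns of twisted central $L$-values without the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
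Let $f,g$ be distinct newforms with the same level and root number, and let $\chi$ be a primitive character modulo a prime $q$. For weight $2$, Bui, Evans, Lester and Pratt showed under the Generalized Riemann Hypothesis that $L(\frac12,f\otimes\chi)L(\frac12,g\otimes\overline\chi)$ has each sign for a positive proportion of $\chi$. We prove this unconditionally for every $f$, every large prime $q$, and all but an absolutely bounded number of the forms $g$ in any given finite set. We also show that, for every $k$, almost all $k$-tuples of holomorphic or Maass newforms realize each sign pattern for a positive proportion of $\chi$, with a lower bound of the conjectured order for the joint distribution of the sizes of the central values.
\end{abstract}

\maketitle

\section{Introduction}

The central values of distinct $L$-functions, twisted by a common character, are expected to behave independently, apart from the constraints imposed by their functional equations. They should be non-zero at the same time, their logarithms should follow independent Gaussian laws, and their signs should be unrelated. The usual way to prove such a statement for a positive proportion of twists is to compute a mollified moment of the product of the $L$-functions and to bound a higher one. This is possible only when the product has small degree.

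Let $f$ be a newform on $\Gamma_0(N)$ with Hecke eigenvalues $\lambda_f(n)$ and root number $\eps(f)\in\{\pm1\}$. For a prime $q\nmid N$, let $\cX$ be the set of the $q-2$ primitive characters modulo $q$. For $\chi\in\cX$ and $\re(s)>1$ we have
\[
L(s,f\otimes\chi)=\sum_{n\ge1}\frac{\lambda_f(n)\chi(n)}{n^s}=\prod_p\prod_{j=1,2}\Big(1-\frac{\alpha_{f,j}(p)\chi(p)}{p^s}\Big)^{-1},
\]
and we abbreviate $L_f(\chi)=L(\frac12,f\otimes\chi)$. Blomer, Fouvry, Kowalski, Michel, Mili\'cevi\'c and Sawin \cite[Theorem 1.8]{BFK} proved that $|L_f(\chi)|\ge1/\log q$ for a positive proportion of $\chi\in\cX$. A positive proportion of simultaneous non-vanishing is known for three Dirichlet $L$-functions by work of Zacharias \cite{Z}, and for four under the Generalized Riemann Hypothesis (GRH) by work of Bui, Florea and Milinovich \cite{BFM}. For two Maass forms it has been obtained under GRH and the Ramanujan--Petersson Conjecture \cite{BELP1}. For elliptic curves, Chinta \cite{Ch} used Galois conjugation to prove non-vanishing for almost all $\chi$, but conjugation preserves neither size nor sign.

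Signs were taken up by Bui, Evans, Lester and Pratt \cite{BELP2}. If $f,g$ are distinct weight $2$ newforms of level $N$ with $\eps(f)\eps(g)=1$, then $L_f(\chi)L_g(\overline\chi)$ is real. They proved that each sign occurs for $\gg q^{1/4-\delta}$ characters, and for $\gg q$ characters under GRH. In this paper we remove GRH at the cost of a bounded number of exceptional forms $g$. The same method treats any number of forms.

\subsection{Main results}
Throughout, $\cF$ is a finite set of newforms on $\Gamma_0(N)$ with trivial character. They are either all holomorphic, of arbitrary and possibly different even weights, or all Maass cusp forms of weight $0$. The prime $q$ is sufficiently large in terms of $\cF$ and the other fixed parameters. No unproved hypothesis is used.

\begin{theorem}\label{thm:pairs}
There are absolute constants $c,K>0$ with the following property. Let $f\in\cF$ and let $q$ be a sufficiently large prime. Then, with at most $K$ exceptions, every $g\in\cF$ with $\eps(f)\eps(g)=1$ satisfies
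\[
\#\Big\{\chi\in\cX: L(\tfrac12,f\otimes\chi)L(\tfrac12,g\otimes\overline\chi)>\exp\big(\sqrt{\log\log q}\big)\Big\}\ge cq
\]
and
\[
\#\Big\{\chi\in\cX: L(\tfrac12,f\otimes\chi)L(\tfrac12,g\otimes\overline\chi)<-\exp\big(\sqrt{\log\log q}\big)\Big\}\ge cq.
\]
\end{theorem}

\begin{remark}
\emph{For non-exceptional $g$ this contains the conclusions of both conditional results \cite[Theorems 1.3 and 1.5]{BELP2}. The constant $K$ does not depend on $N$ or $|\cF|$. Thus almost all $g$ are covered when $\cF$ consists of the weight $2$ newforms of a large level, or of many forms of any level. The exceptional forms may depend on $q$ as well as on $f$, and we cannot show that $f$ is the only one. In particular, we do not settle the problem for a pair specified in advance, nor do we show that the two signs are equally frequent.}
\end{remark}

To compare more than two forms we rotate each central value onto the real line. Put $r=N$ in the holomorphic case and $r=-N$ in the Maass case, and let $\tau_\chi$ be the Gauss sum of $\chi$ divided by $\sqrt q$. The functional equation \cite[Lemma 2.1]{BFK} gives
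\begin{equation}\label{eq:fe}
L_f(\chi)=\eps(f)\chi(r)\tau_\chi^2\,L_f(\overline\chi),\qquad L_f(\overline\chi)=\overline{L_f(\chi)}.
\end{equation}
For each $\chi$ choose, in any way, a square root $\rho_\chi$ of $\chi(r)\tau_\chi^2$. With $\sqrt{\eps(f)}\in\{1,i\}$, the number
\[
Z_f(\chi)=\frac{L_f(\chi)}{\sqrt{\eps(f)}\,\rho_\chi}
\]
is real, and $Z_f(\chi)Z_g(\chi)=L_f(\chi)L_g(\overline\chi)$ when $\eps(f)\eps(g)=1$. By an interval we always mean a non-empty open interval, possibly unbounded. We write
\[
\sigma=\sqrt{\tfrac12\log\log q},\qquad \gamma(I)=\frac1{\sqrt{2\pi}}\int_Ie^{-u^2/2}\,du.
\]

\begin{theorem}\label{thm:tuples}
Let $k\ge1$ and let $I_1,\dots,I_k$ be intervals. There are $c_k>0$, depending only on $k$, and $K>0$, depending only on $k$ and the intervals, such that the following holds for every sufficiently large prime $q$. For all but at most $K|\cF|^{k-1}$ tuples $(f_1,\dots,f_k)\in\cF^k$, and for every $(e_1,\dots,e_k)\in\{\pm1\}^k$,
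\[
\#\Big\{\chi\in\cX: e_jZ_{f_j}(\chi)>0,\ \frac{\log|L_{f_j}(\chi)|}{\sigma}\in I_j\ \ (1\le j\le k)\Big\}\ge c_k\,q\prod_{j=1}^k\gamma(I_j).
\]
\end{theorem}

\begin{remark}
\emph{The random matrix model of Keating and Snaith \cite{KeS} suggests that for distinct forms the left side is asymptotic to $2^{-k}q\prod_j\gamma(I_j)$. Lower bounds of this shape for the size of a single $L$-value originate with Radziwi{\l\l} and Soundararajan, see \cite{RS2} and \cite[Section 1.1]{BFK}. For two forms, results on the joint sizes were obtained under GRH in \cite{BELP1}. To our knowledge, for $k\ge3$ Theorem \ref{thm:tuples} is new even under GRH. In particular it shows that almost all $k$-tuples of Maass forms have a positive proportion of simultaneously non-vanishing twists. The pigeonhole principle, applied to the result for one form, gives this for only a small fraction of the tuples.}
\end{remark}

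Both theorems rest on the fact that no dense set of characters can be biased against many forms.

\begin{theorem}\label{thm:sets}
There are absolute constants $c,K>0$ with the following property. Let $0<\delta\le1$, let $I$ be an interval, and let $q$ be a sufficiently large prime. Let $E\subset\cX$ be any set with $|E|\ge\delta q$. Then all but at most $K\delta^{-2}\gamma(I)^{-1}$ forms $g\in\cF$ satisfy, for both $e\in\{\pm1\}$,
\[
\#\Big\{\chi\in E: eZ_g(\chi)>0,\ \frac{\log|L_g(\chi)|}\sigma\in I\Big\}\ge c\,\delta^3\gamma(I)\,q.
\]
\end{theorem}

Here exceptions cannot be avoided, since $E$ may be defined by the sign of some $Z_g$. By double counting we obtain a statement about almost all characters.

\begin{corollary}\label{cor:almostall}
For every $\delta>0$ there are $c_\delta,K_\delta>0$ such that the following holds if $|\cF|\ge K_\delta$ and $q$ is a sufficiently large prime. For all but at most $2\delta q$ characters $\chi\in\cX$, at least $c_\delta|\cF|$ forms $g\in\cF$ have $Z_g(\chi)>1$, and at least $c_\delta|\cF|$ have $Z_g(\chi)<-1$.
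\end{corollary}

Note that the set of forms is fixed while the conductor tends to infinity, so that no trace formula is of use in averaging over $g$.

\subsection{Main propositions}\label{sec:props}
Set
\[
y=q^{1/1000},\qquad \cL=\log y,\qquad x=q^{1/(\log\log q)^3}.
\]
Fix once and for all a smooth real function $w$, compactly supported in $(-1,1)$, with $w(0)=1$. Define $h_f(n)$ by
\[
\sum_{n\ge1}\frac{h_f(n)}{n^s}=\prod_{p\nmid N}\prod_{j=1,2}\Big(1-\frac{\alpha_{f,j}(p)}{p^s}\Big)^{1/2},
\]
and let
\[
M_f(\chi)=\sum_{n\ge1}\frac{h_f(n)\chi(n)}{\sqrt n}\,w\Big(\frac{\log n}{\cL}\Big).
\]
This is a smooth form of Selberg's mollifier for the square root of $L_f(\chi)$. We form two mollified values,
\[
A_f=L_fM_f^2\qquad\text{and}\qquad S_f=Z_f|M_f|^2.
\]
They have the same modulus, and $S_f$ has the sign of $Z_f$ wherever it is non-zero. The primes dividing $N$ are not mollified, and they leave behind
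\[
B_f(\chi)=\sum_{n\mid N^\infty}\frac{\lambda_f(n)\chi(n)}{\sqrt n},\qquad \beta_{f,g}=\sum_{n\mid N^\infty}\frac{\lambda_f(n)\lambda_g(n)}n.
\]
On the integers $n\mid N^\infty$ the function $\lambda_f$ is completely multiplicative and $|\lambda_f(n)|\le n^{-1/2}$. Hence these series converge absolutely, and $1\le\beta_{f,f}\le\zeta(2)<2$.

The size of $L_f$ will be tracked by
\[
P_f(\chi)=\re\sum_{\substack{p\le x\\ p\nmid N}}\frac{\lambda_f(p)\chi(p)}{\sqrt p},\qquad T_f=\frac{P_f}\sigma.
\]
A \emph{box} is a set
\begin{equation}\label{eq:box}
\Omega=\{\chi\in\cX: T_h(\chi)\in I_h\text{ for all }h\in\cF\},
\end{equation}
where the intervals $I_h$ do not depend on $q$. We write $\E_\Omega$ for the average over $\chi\in\Omega$, and $\E$ for the average over $\cX$.

\begin{proposition}\label{prop:orth}
There is an absolute constant $\kappa>0$ with the following property. Let $\Omega$ be the box \eqref{eq:box}, let $f\in\cF$, and fix $a,b\mid N^\infty$. As $q\to\infty$ we have $|\Omega|\sim q\prod_h\gamma(I_h)$ and
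\[
\E_\Omega\,\chi(a)\overline\chi(b)\to\one_{a=b},\qquad
\E_\Omega\,A_f\overline\chi(b)\to\frac{\lambda_f(b)}{\sqrt b},\qquad
\E_\Omega|A_f|^2\to\kappa\beta_{f,f}.
\]
Moreover, for $g\in\cF$ distinct from $f$,
\[
\E_\Omega\,A_f\overline{A_g}\to\beta_{f,g},\qquad \E_\Omega\,S_fS_g\to0.
\]
\end{proposition}

\begin{proposition}\label{prop:size}
Let $f\in\cF$. All but $o(q)$ characters $\chi\in\cX$ satisfy
\[
|L_f(\chi)|\le\exp\big(P_f(\chi)+\sqrt\sigma\big)\qquad\text{and}\qquad |M_f(\chi)|^2\le\exp\big(-P_f(\chi)+\sqrt\sigma\big).
\]
\end{proposition}

\subsection{Discussion of the proofs and plan of the paper}
The detection of signs by mollifying a square root goes back to Selberg \cite{Se}, and was used in \cite{GI,LR,BELP2}. In our notation, and with a different mollifier, the argument of \cite{BELP2} shows that $\E\,S_fS_g=o(1)$ while $\E|S_fS_g|\ge|\E\,A_f\overline{A_g}|\gg1$. Both signs therefore carry a positive share of the mass of $S_fS_g$. That mass might, however, be concentrated on $o(q)$ characters. The authors exclude this by bounding a mollified fourth moment of $L_f$, and it is there that they need GRH.

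We take these two mixed moments from their work and read them as orthogonality relations. The functions $S_g$, $g\in\cF$, are asymptotically orthogonal, and their norms are bounded by an absolute constant. Once the main terms are computed exactly, the same is seen to be true of the functions $A_g-B_g$. By Bessel's inequality, used as in the large sieve \cite{Re}, the indicator function of a set $E$ correlates with only boundedly many members of either system. For every other $g$, the mean of $|S_g|=|A_g|$ on $E$ is bounded below and the mean of $S_g$ on $E$ is small. These conditions involve a single $L$-function, so the second moment is enough to produce a positive proportion of each sign in $E$. We then take $E$ to be a set on which the signs and sizes for the earlier forms have been prescribed, and add one form at a time. No moment involving more than two $L$-functions ever appears.

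Section \ref{sec:thms} contains this argument. In Section \ref{sec:proofs} we derive the propositions from the twisted second moment of \cite{BFK}. The random model used there, and the idea of a central limit theorem weighted by mollified values, come from \cite{BELP1}. We treat the smooth weight $w$ as in \cite[Appendix D]{GT}, and the proof of Proposition \ref{prop:size} uses the truncated exponentials of \cite{RS1}.

\section{Proof of Theorems \ref{thm:pairs}, \ref{thm:tuples} and \ref{thm:sets} assuming Propositions \ref{prop:orth} and \ref{prop:size}}\label{sec:thms}

For $g\in\cF$, $e\in\{\pm1\}$ and an interval $I$, put
\[
\cS_g(e,I)=\Big\{\chi\in\cX: eZ_g(\chi)>0,\ T_g(\chi)\in I,\ \frac{\log|L_g(\chi)|}\sigma\in I\Big\}.
\]
We first check that this set can be detected by $S_g$ and $T_g$.

\begin{lemma}\label{lem:detect}
Fix $\eta>0$. All but $o(q)$ of the characters with $eS_g(\chi)>\eta$ and $T_g(\chi)\in I$ lie in $\cS_g(e,I)$.
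\end{lemma}

\begin{proof}
Such a character has $eZ_g>0$ and $|L_g|>\eta|M_g|^{-2}$. Outside the exceptional set of Proposition \ref{prop:size} it therefore satisfies
\[
P_g-\sqrt\sigma+\log\eta\le\log|L_g|\le P_g+\sqrt\sigma,
\]
so that $\sigma^{-1}\log|L_g|=T_g+o(1)$. By Proposition \ref{prop:orth}, $T_g$ has a Gaussian limiting distribution. Hence it lies within $o(1)$ of an endpoint of $I$ for only $o(q)$ characters.
\end{proof}

The next lemma is Theorem \ref{thm:sets} relative to a box.

\begin{lemma}\label{lem:extend}
There are absolute constants $0<c_0\le1$ and $K_0>0$ with the following property. Let $\cF_0\subset\cF$, and let $\Omega$ be a box with $I_h=\mathbb R$ for $h\notin\cF_0$. Let $0<\delta\le1$, let $I$ be an interval, and put $m=\gamma(I)$. If $q$ is sufficiently large, then for every $E\subset\Omega$ with $|E|\ge\delta|\Omega|$, all but at most $K_0/(m\delta^2)$ forms $g\in\cF\setminus\cF_0$ satisfy
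\[
|E\cap\cS_g(e,I)|\ge c_0\delta^3m|\Omega|\qquad\text{for both }e\in\{\pm1\}.
\]
\end{lemma}

\begin{proof}
We use the inner product $\langle F,F'\rangle=\E_\Omega F\overline{F'}$. In this proof $g,g'$ range over $\cF\setminus\cF_0$, and implied constants are absolute. Let $J_g$ be the indicator function of the condition $T_g\in I$, and set
\[
U_g=A_gJ_g-mB_g,\qquad V_g=S_gJ_g.
\]
Imposing one or two conditions $T_g\in I$ on $\Omega$ gives a box whose relative density tends to $m$ or $m^2$, respectively. We apply Proposition \ref{prop:orth} to these boxes, and sum the series for $B_g$ termwise. For all $g,g'$ we find that
\[
\langle B_g,B_{g'}\rangle\to\beta_{g,g'},\qquad\langle A_gJ_g,B_{g'}\rangle\to m\beta_{g,g'},\qquad\|A_gJ_g\|^2\to m\kappa\beta_{g,g},
\]
while for $g\ne g'$ we have $\langle A_gJ_g,A_{g'}J_{g'}\rangle\to m^2\beta_{g,g'}$ and $\langle V_g,V_{g'}\rangle\to0$. It follows that $\langle U_g,U_{g'}\rangle\to0$ for $g\ne g'$, and that $\|U_g\|^2\to(m\kappa-m^2)\beta_{g,g}$.

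Thus the Gram matrices of $(U_g)$ and $(V_g)$, which have fixed size, converge to diagonal matrices with entries at most $\zeta(2)\kappa m$. For large $q$ their operator norms are at most $2\kappa m$. Consequently every function $F$ on $\Omega$ satisfies
\begin{equation}\label{eq:bessel}
\sum_g|\langle U_g,F\rangle|^2\le2\kappa m\|F\|^2,\qquad\sum_g|\langle V_g,F\rangle|^2\le2\kappa m\|F\|^2.
\end{equation}

We remove $B_g$ by means of a truncated inverse, in order to keep the constants independent of $N$. For $D\ge1$ let
\[
C_g(\chi)=\sum_{\substack{d\mid N\\ d\le D}}\frac{\mu(d)\lambda_g(d)\chi(d)}{\sqrt d},\qquad\ell=\sum_{d\le D}\frac1d.
\]
The coefficient of $\chi(d)$ is at most $1/d$ in modulus, so $|C_g|\le\ell$. By Proposition \ref{prop:orth},
\[
\lim_{q\to\infty}\|B_gC_g-1\|^2=\sum_{\substack{n\mid N^\infty\\ n>D}}\frac{\lambda_g(n)^2}n\Big(\sum_{\substack{d\mid n\\ d\le D}}\mu(d)\Big)^2\ll\sum_{n>D}n^{-3/2}\ll D^{-1/2}.
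\]
We take $D$ to be a large absolute multiple of $\delta^{-2}$. Then $\|B_gC_g-1\|^2\le\delta/16$ for large $q$, and $\ell^2\ll1/\delta$. None of the preceding steps involves $E$.

Now write $\delta'=|E|/|\Omega|\ge\delta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:BC}
|\langle B_gC_g,\one_E\rangle|\ge\delta'-\tfrac14\sqrt{\delta\delta'}\ge\tfrac34\delta'.
\]
Applying Cauchy--Schwarz to the sum over $d$, and then \eqref{eq:bessel}, gives
\[
\sum_g|\langle U_gC_g,\one_E\rangle|^2\le\ell\sum_{d\le D}\frac1d\sum_g|\langle U_g,\overline\chi(d)\one_E\rangle|^2\le2\kappa m\ell^2\delta'.
\]
Also $\sum_g|\langle V_g,\one_E\rangle|^2\le2\kappa m\delta'$. Hence, apart from at most $64\kappa\ell^2/(m\delta)\ll1/(m\delta^2)$ forms $g$, we have both
\begin{equation}\label{eq:good}
|\langle U_gC_g,\one_E\rangle|\le\frac{m\delta'}4\qquad\text{and}\qquad|\langle V_g,\one_E\rangle|\le\frac{m\delta'}{4\ell}.
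\end{equation}

Suppose that \eqref{eq:good} holds. Since $|V_g|=|A_gJ_g|$ and $A_gJ_g=U_g+mB_g$, we obtain from \eqref{eq:BC} that
\[
\ell\,\langle|V_g|,\one_E\rangle\ge|\langle A_gJ_gC_g,\one_E\rangle|\ge\frac{m\delta'}2.
\]
As $V_g$ is real, for either sign $e$ we deduce that
\[
\big\langle\max(eV_g,0),\one_E\big\rangle=\tfrac12\langle|V_g|+eV_g,\one_E\rangle\ge\frac{m\delta'}{8\ell}\ge2\eta,\qquad\text{where }\eta=\frac{m\delta}{16\ell}.
\]
The characters with $eV_g\le\eta$ contribute at most $\eta$ to the left side. Since $\|V_g\|^2\le2\kappa m$, another application of Cauchy--Schwarz shows that
\[
\frac{\#\{\chi\in E: eV_g(\chi)>\eta\}}{|\Omega|}\ge\frac{\eta^2}{2\kappa m}=\frac{m\delta^2}{512\kappa\ell^2}\gg m\delta^3.
\]
The density of $\Omega$ in $\cX$ has a positive limit, so the result follows from Lemma \ref{lem:detect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
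Let $I=(1,\infty)$ and $\Omega=\{\chi:T_f(\chi)\in I\}$. By Proposition \ref{prop:orth} we have $\E_\Omega|S_f|\ge|\E_\Omega A_f|=1+o(1)$, and $\E_\Omega S_f^2\le2\kappa$ for large $q$. By Cauchy--Schwarz, $|S_f|>\frac12$ for at least $|\Omega|/(9\kappa)$ characters in $\Omega$. Lemma \ref{lem:detect} then provides a sign $e$ for which $E=\cS_f(e,I)$ has at least $|\Omega|/(20\kappa)$ elements.

We apply Lemma \ref{lem:extend} with $\cF_0=\{f\}$ and $\delta=1/(20\kappa)$. Outside a set of forms $g$ of absolutely bounded size, both $E\cap\cS_g(e,I)$ and $E\cap\cS_g(-e,I)$ have at least $cq$ elements, with $c>0$ absolute. On the first set $Z_fZ_g>\exp(2\sigma)$, and on the second $Z_fZ_g<-\exp(2\sigma)$. Since $2\sigma>\sqrt{\log\log q}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tuples}]
Define $\delta_0=1$ and $\delta_j=\frac12c_0\delta_{j-1}^3$. Call $(f_1,\dots,f_j)$ \emph{good} if its entries are distinct and, for all signs $e_1,\dots,e_j$,
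\[
\Big|\bigcap_{l\le j}\cS_{f_l}(e_l,I_l)\Big|\ge\delta_j|\Omega_j|,\qquad\text{where }\Omega_j=\{\chi\in\cX:T_{f_l}(\chi)\in I_l\text{ for }l\le j\}.
\]
The empty tuple is good, the empty intersection being $\cX$. Given a good tuple of length $j-1$, apply Lemma \ref{lem:extend} with $I=I_j$ to each of its $2^{j-1}$ intersections, which are subsets of $\Omega_{j-1}$. Only finitely many boxes occur, so one lower bound on $q$ serves for all of them. Since $|\Omega_j|\sim\gamma(I_j)|\Omega_{j-1}|$, the tuple $(f_1,\dots,f_j)$ is good for all but at most
\[
K_j=j-1+\frac{2^{j-1}K_0}{\gamma(I_j)\delta_{j-1}^2}
\]
choices of $f_j$. Sorting tuples by their shortest initial segment that is not good, we see that at most $(K_1+\dots+K_k)|\cF|^{k-1}$ tuples of length $k$ fail to be good. The good ones satisfy the theorem with $c_k=\delta_k/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets} and Corollary \ref{cor:almostall}]
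The theorem is Lemma \ref{lem:extend} with $\cF_0=\emptyset$ and $\Omega=\cX$. For the corollary, let $c,K$ be as in the theorem, and put $c_\delta=c\delta^3/4$ and $K_\delta=4K\delta^{-2}$. For a sign $e$, let $E$ be the set of $\chi$ for which fewer than $c_\delta|\cF|$ forms satisfy $eZ_g(\chi)>1$. Suppose that $|E|\ge\delta q$, and apply the theorem with $I=(0,\infty)$. At least half of the forms are non-exceptional, so there are at least $c_\delta|\cF|q$ pairs $(\chi,g)\in E\times\cF$ with $eZ_g(\chi)>1$. This contradicts the definition of $E$.
\end{proof}

\section{Proofs of Propositions \ref{prop:orth} and \ref{prop:size}}\label{sec:proofs}

From now on implied constants may depend on $\cF$. The constant $\kappa$ will arise as an explicit limit, and so is not affected by this convention.

We need two standard facts. The first is the bound $|\alpha_{f,j}(p)|\le p^{7/64}$ of Kim and Sarnak \cite{KS}, together with its archimedean counterpart. It gives $\lambda_f(n),h_f(n)\ll n^{7/64+\eps}$. The second concerns the Rankin--Selberg series
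\[
R_{f,g}(s)=\sum_{n\ge1}\frac{\lambda_f(n)\lambda_g(n)}{n^s},
\]
whose Euler factor at $p\nmid N$ is
\[
R_{f,g,p}(s)=(1-p^{-2s})\prod_{j,l=1,2}\big(1-\alpha_{f,j}(p)\alpha_{g,l}(p)p^{-s}\big)^{-1}.
\]
The series continues to $\re(s)\ge\frac34$ with polynomial growth. It is holomorphic there except for a simple pole at $s=1$ when $f=g$, and $R_{f,g}(1)\ne0$ when $f\ne g$. See \cite[Chapter 2]{BFK}, \cite[Chapter 5]{IK} and \cite{Sh}.

\subsection{Reduction to a random model}
Let $X(p)$ be independent variables on the unit circle, extended to $X(n)$ by complete multiplicativity. Replacing $\chi$ by $X$, we regard $M_f$, $P_f$ and $T_f$ as polynomials in the $X(p)$ and their conjugates. Define three linear functionals by their values on the monomial $W=X(a)\overline{X(b)}$:
\[
\cD_0(W)=\one_{a=b},\qquad\cD_f(W)=\sum_{an=b}\frac{\lambda_f(n)}{\sqrt n},\qquad\cD_{f,g,s}(W)=\sum_{am=bn}\frac{\lambda_f(m)\lambda_g(n)}{(mn)^{1/2+s}}.
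\]
The last is used only when $(ab,N)=1$, and is initially defined for $\re(s)>0$. Put
\[
F_{f,p}(u,X)=\prod_{j=1,2}\Big(1-\frac{\alpha_{f,j}(p)X}{p^{1/2+u}}\Big)^{-1},
\]
and let $dX$ be the uniform probability measure on the circle. By multiplicativity, $\cD_0$, $\cD_f$ and $\cD_{f,g,s}/R_{f,g}(1+2s)$ are obtained by integrating each variable $X(p)$ against, respectively,
\begin{equation}\label{eq:local}
dX,\qquad F_{f,p}(0,X)\,dX,\qquad\frac{F_{f,p}(s,X)F_{g,p}(s,\overline X)}{R_{f,g,p}(1+2s)}\,dX.
\end{equation}
Each of these complex measures has total mass $1$. For $\re(s)\ge-\frac1{10}$, its $k$th Fourier coefficient is $O(p^{-|k|/4})$. This continues $\cD_{f,g,s}(W)$ to that half-plane, and shows that it is $O(|R_{f,g}(1+2s)|)$ uniformly in $a,b$. Likewise $\cD_0$ and $\cD_f$ are bounded on monomials. All three functionals therefore extend to series with absolutely summable coefficients.

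\begin{lemma}\label{lem:twisted}
Let $f,g\in\cF$, possibly equal. Let $a,b\le Y\le q^{1/100}$ and $W=X(a)\overline{X(b)}$. Then
\begin{align}
\E\,W(\chi)&=\cD_0(W)+O(q^{-1}),\label{eq:m0}\\
\E\,L_f(\chi)W(\chi)&=\cD_f(W)+O(q^{-1/12}).\label{eq:m1}
\end{align}
If moreover $(ab,N)=1$, then
\begin{equation}\label{eq:m2}
\E\,L_f(\chi)\overline{L_g(\chi)}W(\chi)=\mathcal M_{f,g}(W)+O\big(Y^{3/2}q^{-1/144+\eps}\big),
\end{equation}
where
\begin{equation}\label{eq:Mfg}
\mathcal M_{f,g}(W)=\frac1{2\pi i}\oint_{|s|=\frac1{2\cL}}\Big(\cD_{f,g,s}(W)+\eps(f)\eps(g)\cD_{g,f,s}(W)\Big)G(s)q^{2s}\frac{ds}s.
\end{equation}
Here $G$ depends only on $f,g$, is holomorphic near $0$, and has $G(0)=1$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:m0} is the orthogonality of characters.

For \eqref{eq:m1} we treat even and odd characters separately. We use the approximate functional equation \cite[Theorem 5.3]{IK} with sums of lengths $q^{3/2+\eps}$ and $q^{1/2+\eps}$. Averaging the first sum picks out $an\equiv\pm b\pmod q$, with an error $O(1/q)$ in each term. The solution of $an=b$, if there is one, gives $\cD_f(W)+O(q^{-1/4})$. The other solutions have $n\ge q^{9/10}$ and lie in two residue classes. Since $\lambda_f(n)/\sqrt n\ll n^{-25/64+\eps}$, they contribute $O(q^{-11/128+\eps})$, and so do the errors $O(1/q)$. In the second sum, the average of $\tau_\chi^2\chi(ra)\overline\chi(bn)$ over characters of one parity is $O(q^{-1/2})$, by Weil's bound for Kloosterman sums. That sum thus contributes $O(q^{-25/128+\eps})$.

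Finally, \cite[Theorem 5.1]{BFK}, at the central point and for forms with the same value of $r$, is formula \eqref{eq:m2} with the circle in \eqref{eq:Mfg} replaced by the line $\re(s)=2$.\footnote{A common factor of $a,b$ may be cancelled on both sides. The two main terms are the diagonals of the two sums in the approximate functional equation, each with coefficient $1$. For $N=a=b=1$ and distinct forms with equal root numbers they give $2L(1,f\otimes g)/\zeta(2)$, as in \cite{KMS}. The restatement in \cite[Lemma 4.1]{BELP2} carries an additional factor $\frac12$, which plays no role there.} The function $G$ is the mean, over the two parities, of the kernel in the approximate functional equation for $L_f(\chi)L_g(\overline\chi)$. It is holomorphic and decays rapidly in the strip $-\frac14\le\re(s)\le2$. We move the line to $\re(s)=-\frac1{10}$, where the integral is $O(q^{-1/5})$. The only pole crossed is at $s=0$, and its residue is \eqref{eq:Mfg}.
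\end{proof}

By a \emph{mollifier product} we mean a polynomial
\begin{equation}\label{eq:W}
W=\prod_{j\in\mathcal J}M_{f_j}\prod_{j\in\mathcal J'}\overline{M_{f_j}},
\end{equation}
where $f_j\in\cF$ and $\mathcal J,\mathcal J'$ are disjoint index sets, each with at most two elements. It is supported on $a,b\le y^2$, and the sum of the moduli of its coefficients is $\ll y^{39/16+\eps}\ll y^{5/2}$. Multiplying by $O((\log\log q)^2)$ factors $P_h$ changes these bounds by factors $q^{o(1)}$. For all such polynomials, Lemma \ref{lem:twisted} therefore holds by linearity with an error
\begin{equation}\label{eq:error}
\ll y^{11/2}q^{-1/144+\eps}\ll q^{-1/1000}.
\end{equation}

We write $z\cdot T=\sum_{h\in\cF}z_hT_h$, and similarly $t\cdot P$. The main terms are evaluated in the following proposition.

\begin{proposition}\label{prop:random}
There is a continuous function $\Psi$ on the circle $|v|=\frac12$, depending only on $w$, with the following property. Let $z\in\mathbb C^{\cF}$, let $s=v/\cL$ with $|v|=\frac12$, and put $\Phi(z)=\exp(\frac12\sum_hz_h^2)$. For $f\in\cF$ and $g\in\cF\setminus\{f\}$, as $q\to\infty$,
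\begin{itemize}
\item[(i)] $\cD_0(e^{z\cdot T})\to\Phi(z)$ and $\cD_f(M_f^2e^{z\cdot T})\to\Phi(z)$;
\item[(ii)] $\cD_{f,g,s}(M_f^2\overline{M_g}^{\,2}e^{z\cdot T})\to\beta_{f,g}\Phi(z)$;
\item[(iii)] $\cD_{f,f,s}(|M_f|^4e^{z\cdot T})\to\beta_{f,f}\Psi(v)\Phi(z)$;
\item[(iv)] $\cD_{g,f,s}(M_f^2\overline{M_g}^{\,2}e^{z\cdot T})\to0$ and $\cD_{f,g,s}(|M_fM_g|^2e^{z\cdot T})\to0$.
\end{itemize}
For large $q$ all these quantities are bounded, uniformly in $v$ and for $z$ in compact sets.
\end{proposition}

\subsection{Preparatory lemmas}
From here on, sums and products over primes are restricted to $p\nmid N$. Put $\Lambda_p=\sum_{h\in\cF}|\lambda_h(p)|$, and for $\re(u)>0$ let
\[
\cP_{f,g}(u)=\sum_p\frac{\lambda_f(p)\lambda_g(p)}{p^{1+u}},\qquad\Pi_{f,g}=\prod_pR_{f,g,p}(1)\exp\Big(-\frac{\lambda_f(p)\lambda_g(p)}p\Big).
\]

\begin{lemma}\label{lem:primes}
Let $f,g\in\cF$ and $\Delta=\one_{f=g}$.
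\begin{itemize}
\item[(i)] There is a constant $c_{f,g}$ such that, as $u\to0$,
\[
\cP_{f,g}(u)=-\Delta\log u+c_{f,g}+o(1),\qquad R_{f,g}(1+u)\sim\beta_{f,g}\Pi_{f,g}e^{c_{f,g}}u^{-\Delta}.
\]
The condition $\re(u)>0$ is imposed in the first formula only.
\item[(ii)] For $Y\ge3$ we have $\sum_{p\le Y}\lambda_f(p)\lambda_g(p)/p=\Delta\log\log Y+O(1)$.
\item[(iii)] For $\Xi\ge2$ we have
\[
\sum_p\frac{\Lambda_p^2}{p^{1+1/(2\cL)}}\min\Big(1,\frac{\Xi\log p}\cL\Big)\ll\log\Xi.
\]
\item[(iv)] If $\Xi\ge2$, $\re(\omega)\ge\frac12$ and $|\omega|\le\Xi$, then $\cP_{f,g}(\omega/\cL)=\Delta\log\cL+O(\log\Xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $R_{f,g}(1+u)\exp(-\cP_{f,g}(u))$ is an Euler product that converges absolutely near $u=0$, where it takes the non-zero value $\beta_{f,g}\Pi_{f,g}$. Hence $u^\Delta\exp(\cP_{f,g}(u))$ extends to a non-vanishing holomorphic function near $0$. Taking logarithms gives (i).

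In particular $\cP_{f,f}(u)-\cP_{f,f}(2u)\ll1$ for $0<u\le1$. All terms of this series are non-negative, so the choice $u=1/\log Y$ yields
\begin{equation}\label{eq:blocks}
\sum_{\sqrt Y<p\le Y}\frac{\Lambda_p^2}p\ll1.
\end{equation}
On splitting the primes into ranges $2^{j-1}<\log p\le2^j$ and using \eqref{eq:blocks}, we obtain (iii). In the same way, the sum in (ii) is $\cP_{f,g}(1/\log Y)+O(1)$, so (ii) follows from (i). Finally, (iii) shows that $\cP_{f,g}(\omega/\cL)-\cP_{f,g}(1/\cL)\ll\log\Xi$, which gives (iv).
\end{proof}

Write $e^uw(u)=\int_{\mathbb R}\phi(\xi)e^{-i\xi u}\,d\xi$. Then $\phi$ is a Schwartz function with integral $1$, and
\begin{equation}\label{eq:fourier}
w\Big(\frac{\log n}\cL\Big)=\int_{\mathbb R}\phi(\xi)n^{-(1+i\xi)/\cL}\,d\xi.
\end{equation}
To each factor of the mollifier product \eqref{eq:W} we attach a real variable $\xi_j$, and we set
\[
\omega_j=1+i\xi_j,\qquad u_j=\frac{\omega_j}\cL,\qquad\Xi=2+\sum_j|\xi_j|,\qquad d\phi=\prod_j\phi(\xi_j)\,d\xi_j.
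\]
According as $\cD$ is $\cD_0$, $\cD_f$ or $\cD_{f,g,s}$, let $(a_p^*,b_p^*,R^*)$ be
\[
(0,0,1),\qquad(\lambda_f(p),0,1),\qquad\text{or}\qquad\big(\lambda_f(p)p^{-s},\lambda_g(p)p^{-s},R_{f,g}(1+2s)\big).
\]
For $t\in\mathbb C^\cF$ define $\zeta_p=\frac12\one_{p\le x}\sum_ht_h\lambda_h(p)$, and put
\[
a_p=a_p^*-\frac12\sum_{j\in\mathcal J}\frac{\lambda_{f_j}(p)}{p^{u_j}},\qquad b_p=b_p^*-\frac12\sum_{j\in\mathcal J'}\frac{\lambda_{f_j}(p)}{p^{u_j}}.
\]

\begin{lemma}\label{lem:euler}
Let $W$ be a mollifier product, $|s|=1/(2\cL)$, and $|t_h|\le4$ for all $h$. Then
\[
\cD(We^{t\cdot P})=R^*\int\exp\bigg(\sum_p\frac{(a_p+\zeta_p)(b_p+\zeta_p)-a_p^*b_p^*}p\bigg)\prod_pH_p\;d\phi,
\]
where $H_p=1+O(p^{-3/2})$ uniformly in all parameters. Explicitly, $H_p$ is the integral of
\begin{equation}\label{eq:integrand}
\exp\Big(\frac{\zeta_p(X+\overline X)}{\sqrt p}\Big)\prod_{j\in\mathcal J}F_{f_j,p}(u_j,X)^{-1/2}\prod_{j\in\mathcal J'}F_{f_j,p}(u_j,\overline X)^{-1/2}
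\end{equation}
against the relevant measure in \eqref{eq:local}, divided by the exponential of the $p$th term of the sum above. If $W=1$, the integration with respect to $d\phi$ is omitted.
\end{lemma}

\begin{proof}
The product of \eqref{eq:integrand} with the numerator of the density in \eqref{eq:local} has the form
\[
\Big(\sum_{k\ge0}r_kX^k\Big)\Big(\sum_{k\ge0}r_k'\overline X^{\,k}\Big),\qquad r_0=r_0'=1,\quad r_1=\frac{a_p+\zeta_p}{\sqrt p},\quad r_1'=\frac{b_p+\zeta_p}{\sqrt p}.
\]
Since $\frac12-\frac7{64}-|s|>0.39$ for large $q$, we have $r_k,r_k'\ll p^{-0.38k}$. The integral against $dX$ is therefore
\[
\sum_{k\ge0}r_kr_k'=1+\frac{(a_p+\zeta_p)(b_p+\zeta_p)}p+O(p^{-3/2}).
\]
In the third case of \eqref{eq:local} we also have $R_{f,g,p}(1+2s)^{-1}=1-a_p^*b_p^*/p+O(p^{-3/2})$, and in the other two $a_p^*b_p^*=0$. The first-order terms are $O(p^{-0.76})$, so $H_p=1+O(p^{-3/2})$.

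Now expand $We^{t\cdot P}$ into monomials, apply $\cD$, and insert \eqref{eq:fourier} in each mollifier. Apart from the factor $R^*$, the resulting series is majorized termwise, uniformly in the $\xi_j$, by an Euler product with finite factors. For $p>x$ these factors are
\[
1+O\big(\Lambda_p^2p^{-1-1/(2\cL)}+p^{-3/2}\big),
\]
because $\re(u_j)-|s|=1/(2\cL)$. This product converges. We may therefore sum under the integral sign and factor the sum over primes, and the stated formula follows.
\end{proof}

\subsection{Proof of Propositions \ref{prop:random}, \ref{prop:orth} and \ref{prop:size}}

\begin{proof}[Proof of Proposition \ref{prop:random}]
We apply Lemma \ref{lem:euler} with $t=z/\sigma$, and split the exponent as
\[
\Sigma+\sum_{p\le x}\frac{\zeta_p(a_p+b_p)}p+\sum_{p\le x}\frac{\zeta_p^2}p,\qquad\text{where }\Sigma=\sum_p\frac{a_pb_p-a_p^*b_p^*}p.
\]
If $s$ and all the $u_j$ are replaced by $0$, then $a_p=b_p=0$ in cases (i)--(iii). In the two cases of (iv) we get
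\begin{equation}\label{eq:nu}
a_p=-b_p=\nu\big(\lambda_f(p)-\lambda_g(p)\big),
\end{equation}
with $\nu=-1$ and $\nu=\frac12$, respectively. In every case $a_p+b_p$ vanishes. For the actual values of the parameters and $p\le x$, it follows that $a_p+b_p\ll\Lambda_p\min(1,\Xi\log p/\cL)$. By Lemma \ref{lem:primes}(iii), the middle sum is $O(\sigma^{-1}\log\Xi)$. Since $\log\log x\sim2\sigma^2$, Lemma \ref{lem:primes}(ii) shows that the last sum tends to $\frac12\sum_hz_h^2$. Together these two sums contribute a factor that is $\ll\Xi^{O(1)}$ and tends to $\Phi(z)$ for fixed $\xi_j$.

It remains to study $R^*e^\Sigma\prod_pH_p$. We shall see that it too is $\ll\Xi^{O(1)}$. As $\phi$ decays rapidly, this gives the asserted uniform bounds and allows us to take limits under the integral sign.

In case (i) we have $R^*=1$ and $\Sigma=0$. For fixed $p$ and $\xi_j$, the parameters $u_j$ and $\zeta_p$ tend to $0$. In the limit, \eqref{eq:integrand} is the reciprocal of the density in \eqref{eq:local}. Thus $H_p\to1$, and $\prod_pH_p\to1$ by the uniform estimate for $H_p$.

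We treat (ii) and (iii) together, allowing $g=f$ for the moment, with $\mathcal J=\{1,2\}$ and $\mathcal J'=\{3,4\}$. Now the limit of \eqref{eq:integrand} cancels the numerator of the density, so that $\prod_pH_p\to1/\Pi_{f,g}$. Also
\[
\Sigma=-\frac12\sum_{j=1}^4\cP_{f,g}\Big(\frac{v+\omega_j}\cL\Big)+\frac14\sum_{j=1,2}\sum_{l=3,4}\cP_{f,g}\Big(\frac{\omega_j+\omega_l}\cL\Big),
\]
in which the coefficients add up to $-1$. By Lemma \ref{lem:primes}(i) and (iv), we have $R^*\ll\cL^\Delta$ and $e^\Sigma\ll\cL^{-\Delta}\Xi^{O(1)}$. If $f\ne g$, then $\Sigma\to-c_{f,g}$ and $R^*\to\beta_{f,g}\Pi_{f,g}e^{c_{f,g}}$, which proves (ii). If $f=g$, then Lemma \ref{lem:primes}(i) gives
\[
R^*\sim\frac{\beta_{f,f}\Pi_{f,f}e^{c_{f,f}}\cL}{2v},\qquad e^\Sigma\sim\frac{e^{-c_{f,f}}}{\cL}\prod_{j=1}^4(v+\omega_j)^{1/2}\prod_{j=1,2}\prod_{l=3,4}(\omega_j+\omega_l)^{-1/4},
\]
with principal branches. The constants $c_{f,f}$ and $\Pi_{f,f}$ cancel, and we obtain (iii) with
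\[
\Psi(v)=\frac1{2v}\int_{\mathbb R^4}\prod_{j=1}^4(v+\omega_j)^{1/2}\prod_{j=1,2}\prod_{l=3,4}(\omega_j+\omega_l)^{-1/4}\,d\phi.
\]

In case (iv) we have $R^*\ll1$, and $\Sigma$ is a linear combination of values of $\cP_{f,f}$, $\cP_{g,g}$ and $\cP_{f,g}$ at points $(v+\omega_j)/\cL$ and $(\omega_j+\omega_l)/\cL$. By \eqref{eq:nu}, the coefficients of $\cP_{f,f}$ add up to $-\nu^2$, and so do those of $\cP_{g,g}$. Lemma \ref{lem:primes}(iv) now gives $e^\Sigma\ll\cL^{-2\nu^2}\Xi^{O(1)}$. The two quantities in (iv) are therefore $O(\cL^{-2})$ and $O(\cL^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orth}]
Substitute $s=v/\cL$ in \eqref{eq:Mfg}, so that $G(s)q^{2s}\to e^{2000v}$ uniformly on $|v|=\frac12$. Define the absolute constant
\[
\kappa=\frac1{\pi i}\oint_{|v|=1/2}\Psi(v)e^{2000v}\,\frac{dv}v.
\]
By Proposition \ref{prop:random} and dominated convergence, $\mathcal M_{f,f}(|M_f|^4e^{z\cdot T})\to\kappa\beta_{f,f}\Phi(z)$, and for $f\ne g$
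\[
\mathcal M_{f,g}\big(M_f^2\overline{M_g}^{\,2}e^{z\cdot T}\big)\to\beta_{f,g}\Phi(z),\qquad\mathcal M_{f,g}\big(|M_fM_g|^2e^{z\cdot T}\big)\to0.
\]
These expressions, and those in Proposition \ref{prop:random}(i), are entire functions of $z$ that are uniformly bounded on compact sets. By Cauchy's formula their Taylor coefficients converge as well.

The polynomials $M_h$ and $P_h$ do not involve the primes dividing $N$. For $a,b\mid N^\infty$, inserting $X(a)\overline{X(b)}$ under $\cD_0$ thus multiplies the result by $\one_{a=b}$, and inserting $\overline{X(b)}$ under $\cD_f$ multiplies it by $\lambda_f(b)/\sqrt b$. Note also that $S_fS_g$ is a constant multiple of $L_f\overline{L_g}|M_fM_g|^2$.

Let $U\overline V$ be any of the five functions averaged in the proposition, where each of $U,V$ is of the form $\chi(a)$, $A_h$ or $S_h$. Let $\theta$ be the limit claimed for it. From the preceding paragraphs, Lemma \ref{lem:twisted} and \eqref{eq:error}, we conclude that for every fixed polynomial $Q$ on $\mathbb R^\cF$
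\begin{equation}\label{eq:poly}
\E\,U\overline V\,Q(T)\to\theta\int Q\,d\gamma,
\end{equation}
where $T=(T_h)_{h\in\cF}$ and $\gamma$ now denotes the standard Gaussian measure on $\mathbb R^\cF$. Taking $Q=1$ and using $\E|A_f|^2\ge|\E A_f|^2$, we see that $\kappa>0$.

We pass from polynomials to the indicator function $F$ of $\prod_hI_h$. Each of $|U|^2,|V|^2$ equals $1$ or some $|A_h|^2$. By \eqref{eq:poly}, the distribution of $T$ under the non-negative weight $|U|^2+|V|^2$ has moments converging to those of $C\gamma$, for some constant $C>0$. The Gaussian is determined by its moments. Hence the weighted averages converge for every function of polynomial growth that is continuous almost everywhere. For any polynomial $Q$ this gives
\begin{align*}
\limsup_{q\to\infty}\big|\E\,U\overline V\,(F-Q)(T)\big|&\le\lim_{q\to\infty}\E\,(|U|^2+|V|^2)\,|F-Q|(T)\\
&=C\int|F-Q|\,d\gamma.
\end{align*}
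Polynomials are dense in $L^1(\gamma)$, so \eqref{eq:poly} holds with $F$ in place of $Q$. The case $U=V=1$ gives the size of $\Omega$, and dividing by it completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:size}]
Consider the entire functions of one variable
\[
G_1(t)=\cD_0\big(|M_f|^2e^{tP_f}\big),\qquad G_2(t)=\mathcal M_{f,f}\big(e^{tP_f}\big).
\]
By Lemmas \ref{lem:euler} and \ref{lem:primes}, both are $\ll(\log q)^{O(1)}$ for $|t|\le4$. For $G_1(1)$, the exponent in Lemma \ref{lem:euler} is
\[
\sum_{p\le x}\frac{\lambda_f(p)^2}{4p}(1-p^{-u_1})(1-p^{-u_2})+\sum_{p>x}\frac{\lambda_f(p)^2}{4p^{1+u_1+u_2}}\ll\log\Xi+\log\frac{\cL}{\log x},
\]
by Lemma \ref{lem:primes}(iii) and \eqref{eq:blocks}. For $G_2(-2)$ we have $R^*\ll\cL$, and the exponent is
\[
\sum_{p\le x}\frac{\lambda_f(p)^2}p(1-2p^{-s})=-\log\log x+O(1).
\]
Since $\cL/\log x\le(\log\log q)^3$, both $G_1(1)$ and $G_2(-2)$ are $\ll(\log\log q)^{O(1)}$.

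Let $k_0=2\lceil(\log\log q)^2\rceil$ and $\mathcal E(u)=\sum_{k\le k_0}u^k/k!$. By Cauchy's estimate on $|t|=4$, truncating the Taylor series of $G_1$ or $G_2$ after degree $k_0$ changes its values on $|t|\le2$ by $\ll2^{-k_0}(\log q)^{O(1)}=o(1)$. Lemma \ref{lem:twisted} and \eqref{eq:error} therefore give
\begin{equation}\label{eq:markov}
\E\,|M_f|^2\mathcal E(P_f)+\E\,|L_f|^2\mathcal E(-2P_f)\ll(\log\log q)^{O(1)}.
\end{equation}
As $k_0$ is even, $\mathcal E$ is positive on $\mathbb R$. Moreover $\mathcal E(u)\ge\frac12e^u$ for $|u|\le2\log\log q$ and large $q$. By \eqref{eq:poly} we have $\E\,T_f^2\to1$, so $|P_f|\le\log\log q$ for all but $o(q)$ characters. Since $e^{\sqrt\sigma}$ grows faster than any power of $\log\log q$, the proposition follows from \eqref{eq:markov} and Markov's inequality.
\end{proof}

\end{document}
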